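# Optimal Amplification of Weak Magnetic Fields by Nuclear Spins in the Quantum Zeno Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polarized noble-gas spins amplify the weak fields sought in axion searches. Dong *et al.* [arXiv:2502.13393] found that Gaussian (Zeno) decay with time constant $T$ gives $e^{1/2}$ times the amplification obtained under Markovian decay. Here we determine the largest enhancement that any pulse sequence can give when the noise acts along the signal. At long interrogation time $t$ it is $\sqrt{eJt}/T$, where $J$ is the Fisher information rate of the noise. We prove the upper bound for stationary Gaussian noise and for a family of non-Gaussian diffusions. We also construct sequences that attain it, in the second case in the limit of slow noise. For a diffusion with correlation time $\tau_c$, the factor $e^{1/2}$ becomes $(e\Lambda t/2\tau_c)^{1/2}$. The shape factor $\Lambda$ equals 1 for Gaussian noise, exceeds 1 otherwise, and can be arbitrarily large. For atoms diffusing between hard walls, a constant drive gives an enhancement at least of order $(\tau_c/T)^{1/3}$, even if the spin lifetime is only of order $\tau_c$. This exceeds, by an unbounded factor, what any sequence can achieve with motionless atoms or with Gaussian noise of the same spectrum.

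## I. Introduction

Axions and axion-like particles are among the leading candidates for dark matter. They would couple to nuclear spins like a very weak magnetic field, either directly or by mediating a force between polarized samples [1,2]. Laboratory searches therefore depend on how large a spin response such a field can produce.

Noble-gas spins overlapping with an alkali vapor act as a preamplifier for this purpose. With $^{129}$Xe–$^{87}$Rb mixtures, amplification factors of several thousand have been observed and used to constrain axion-mediated interactions [3,4]. Cooperative feedback has been explored as well [5]. Without feedback, decoherence limits the amplification.

A separate line of work uses the quadratic initial decay behind the quantum Zeno effect [6] to improve metrology [7,8]. Dong *et al.* [9] applied it to the spin amplifier and obtained an enhancement of $e^{1/2}$ for freely evolving spins. A later proposal [10] treats a zero-temperature dissipative bath, where a bound state outside the noise band lets the signal grow linearly in time. That mechanism does not cover classical noise with nonzero spectral density at the signal frequency, which is our subject.

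Control offers another route. Under Markovian noise it has given constant gains per shot, up to 1.96 when energy relaxation dominates [11] and about 1.27 under pure dephasing [12]. Scaling limits for a controlled qubit under uncorrelated noise are known [13]. For colored noise, sequences are usually optimized with filter functions, which assume Gaussian statistics [14]. The classical Fisher information of the noise bounds all strategies [15–17], but it does not say how much an individual spin can deliver.

In this paper we find that optimum. First, we show that no control gives a response slope asymptotically larger than $\sqrt{Jt/e}$, which lowers the Fisher bound by a factor $\sqrt e$. Second, we show that this value is attained. For Gaussian noise the familiar device of scaling down the coupling [18] suffices, and what is new is that nothing does better. For non-Gaussian noise we use pulses to make the spin phase a nonlinear function of the noise, and thereby pass the Gaussian optimum. Third, we show that hard walls produce a cube-root enhancement with constant fields alone.

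Section II defines the model. Section III derives the upper bound and the Gaussian optimum. Section IV treats non-Gaussian noise, walls and the consequences for axion searches. Section V concludes.

## II. Model

We consider the sensor cell of Refs. [4,9]. A bias field points along $z$, and a resonant field of amplitude $B_{\rm ac}$ oscillates along $y$. In the rotating frame, the unit Bloch vector of one atom obeys

$$
\dot{\mathbf p}(u)=\big[\,b\,\mathbf e_y+\boldsymbol\xi(u)+\mathbf c(u)\,\big]\times\mathbf p(u),\qquad b=\tfrac12\gamma_nB_{\rm ac}. \tag{1}
$$

Here $\gamma_n$ is the gyromagnetic ratio, $\boldsymbol\xi$ is the noise seen by the atom, and $\mathbf c$ is the control field, including any detuning. The average over atoms is denoted by $\mathbb E$.

A protocol of duration $t$ consists of an initial direction $\mathbf p_0$, a bounded control field, finitely many instantaneous rotations, and a readout direction $\mathbf a$. It may be chosen at random, independently of the noise. This includes Zeno sequences of unread projective measurements, since each equals a $\pi$ rotation applied with probability $1/2$. Feedback, repumping during the run, ancillas and interatomic interactions are excluded.

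The output is $f=\mathbf a\cdot\mathbf p(t)\in[-1,1]$. A final pulse turns $\mathbf a$ into the transverse plane, where the Rb atoms sense the field $2\lambda M_n\mathbb Ef$. Here $M_n$ is the nuclear magnetization and $\lambda$ is the Fermi-contact constant of Ref. [9]. The small-signal amplification is therefore

$$
\Pi=\lambda M_n\gamma_nG,\qquad G=\big|\partial_b\,\mathbb Ef\big|_{b=0}. \tag{2}
$$

We call $G$ the gain and write $G^*(t)$ for its supremum over protocols. Randomization cannot raise this supremum, so we consider deterministic protocols.

Since $|\partial_bf|\le t$, isotropic Markovian relaxation with time constant $T$ allows only $G\le te^{-t/T}\le T/e$. Following Ref. [9], we measure the enhancement against this value, $\eta=eG/T$.

We take $\xi_y$ to be stationary and continuous, with mean zero and variance $1/T^2$. The components $\xi_x,\xi_z$ are continuous and independent of $\xi_y$. If only $\xi_y$ is present and it is Gaussian, free evolution from $\mathbf e_z$ gives

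$$
\mathbb Ep_x(t)=e^{-\chi(t)/2}\sin bt,\qquad \chi(t)=\operatorname{Var}\int_0^t\xi_y\,du. \tag{3}
$$

At times well below the correlation time, $\chi=t^2/T^2$. Equation (3) is then the resonant solution of Ref. [9], with maximal gain $Te^{-1/2}$ and $\eta=e^{1/2}$. The decay rate $t/T^2$ used there describes free evolution only. Pulses act on the memory of the noise, so we work directly with Eq. (1).

Fast pulses simplify Eq. (1) in the standard way [18,19]. Cycle through the identity and the $\pi$ rotations about $y$, $z$ and $x$. Spend the fractions $\frac{1+h}4,\frac{1+h}4,\frac{1-h}4,\frac{1-h}4$ of each cycle in these four frames, and specify $\mathbf c$ in the toggling frame. As the cycle time tends to zero, the dynamics becomes

$$
\dot{\mathbf p}=\big[\,h(u)\,(b+\xi_y)\,\mathbf e_y+\mathbf c(u)\,\big]\times\mathbf p \tag{4}
$$

for any piecewise constant $h$ with $|h|\le1$. Indeed, on each noise path the coefficients of the linear equation converge weakly and boundedly. Hence $f$ and $\partial_bf$ converge, and so does $G$ by dominated convergence. Equation (4) may thus be used to compute $G^*$.

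The components $\xi_x,\xi_z$ have dropped out of Eq. (4). Conversely, once conditioned on, they are merely part of the control. So $G^*$ does not depend on them, and we set them to zero.

We study two kinds of noise. *Gaussian noise* has an integrable correlation function $C(u)$ with $S=\int_{-\infty}^{\infty}C\,du>0$. *Diffusive noise* is $\xi_y(u)=X(u/\tau_c)/T$, where $X$ is the stationary solution of

$$
dX=-U'(X)\,ds+\sqrt2\,dW. \tag{5}
$$

The potential $U$ is a polynomial of even degree with positive leading coefficient. It is scaled so that the density $\propto e^{-U}$ has mean zero and unit variance. Equation (5) describes an atom diffusing across a field gradient, with $e^{-U}$ as its density profile. For the two kinds of noise we define

$$
J=\frac1S\quad\text{(Gaussian)},\qquad J=\frac{\Lambda T^2}{2\tau_c},\quad \Lambda=\mathbb E\,U''(X)^2\quad\text{(diffusive)}. \tag{6}
$$

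The definitions agree for the Ornstein–Uhlenbeck process, $U=X^2/2$.

## III. Linear response

A weak signal only shifts the noise. Its effect can therefore be written as $\mathbb E[fZ]$, where the score $Z$ is the derivative of the log-likelihood of the noise path. The Cauchy–Schwarz inequality gives the Fisher bound $G\le(\mathbb EZ^2)^{1/2}$. To improve it, we use the fact that the spin evolves by a product of rotations.

**An inequality for rotations.** Let $(R_j,\zeta_j)$, $j=1,\dots,n$, be independent pairs. Each $R_j$ is a random rotation, and each $\zeta_j$ is a real variable with mean zero and variance $\epsilon_j$. We claim that for all unit vectors $\mathbf a,\mathbf p_0$,

$$
\Big|\mathbb E\Big[\big(\mathbf a\cdot R_n\cdots R_1\mathbf p_0\big)\sum_j\zeta_j\Big]\Big|\le\Big(\frac1e\sum_j\epsilon_j\Big)^{1/2}+\frac12\max_j\sqrt{\epsilon_j}. \tag{7}
$$

To prove it, put $M_j=\mathbb ER_j$, $\mathbf p_j=M_j\cdots M_1\mathbf p_0$ and $\mathbf a_j=M_{j+1}^{\mathsf T}\cdots M_n^{\mathsf T}\mathbf a$. Hats denote the corresponding unit vectors, chosen arbitrarily for a vanishing vector. Define

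$$
v_j=\operatorname{Var}\big(\hat{\mathbf a}_j\cdot R_j\hat{\mathbf p}_{j-1}\big)\in[0,1].
$$

Rotations preserve length, so

$$
v_j\le\mathbb E\big|(R_j-M_j)\hat{\mathbf p}_{j-1}\big|^2=1-|M_j\hat{\mathbf p}_{j-1}|^2 .
$$

Thus $|\mathbf p_j|\le\sqrt{1-v_j}\,|\mathbf p_{j-1}|$. The transposed argument gives $|\mathbf a_{j-1}|\le\sqrt{1-v_j}\,|\mathbf a_j|$.

By independence, the $j$th term on the left of Eq. (7) is $\operatorname{Cov}(\zeta_j,\mathbf a_j\cdot R_j\mathbf p_{j-1})$. With $V=\sum_iv_i$, its modulus is at most

$$
\sqrt{\epsilon_jv_j}\,\prod_{i\ne j}\sqrt{1-v_i}\le\sqrt{\epsilon_jv_j}\;e^{-(V-v_j)/2}.
$$

On $[0,1]$ we have $\sqrt v\,e^{v/2}\le\sqrt v+(\sqrt e-1)v$. Summing over $j$ and applying Cauchy–Schwarz gives the bound

$$
\sqrt V e^{-V/2}\Big(\sum_j\epsilon_j\Big)^{1/2}+(\sqrt e-1)\,Ve^{-V/2}\max_j\sqrt{\epsilon_j}.
$$

Finally, $\sqrt Ve^{-V/2}\le e^{-1/2}$, $Ve^{-V/2}\le2/e$ and $2(\sqrt e-1)/e<1/2$. This proves Eq. (7).

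Physically, an interval that registers the signal also registers the noise. It then shortens both the polarization passed on to later intervals and the signal inherited from earlier ones.

**Diffusive noise.** Put $\Theta=t/\tau_c$. By Girsanov's theorem and Itô's formula [20], the path $X$ on $[0,\Theta]$ has a density proportional to

$$
\exp\Big\{-\tfrac12\big[U(X_0)+U(X_\Theta)\big]-\int_0^\Theta Q(X)\,ds\Big\},\qquad Q=\tfrac14U'^2-\tfrac12U''.
$$

The reference measure is that of $\sqrt2\,W$ with a Lebesgue-distributed starting point. Shift the path by $\beta\varphi(s)$, with $\varphi$ continuous and piecewise linear, and apply the Cameron–Martin formula. We may differentiate under the integral, because $Q$ is a polynomial bounded below and $e^{-U/2}$ has all moments. For every bounded functional $f$ this gives

$$
\partial_\beta\,\mathbb Ef(X+\beta\varphi)\big|_{0}=\mathbb E[fZ_\varphi],\qquad
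Z_\varphi=\varphi(0)U'(X_0)+\frac1{\sqrt2}\int_0^\Theta\big(\varphi'+U''\varphi\big)\,dW. \tag{8}
$$

The signal corresponds to $\varphi=1$ and $\beta=bT$, so $G=T|\mathbb E[fZ_1]|$. Using $\mathbb EU'^2=\mathbb EU''$, we obtain

$$
Z_1=\tfrac12\big[U'(X_0)+U'(X_\Theta)\big]+\int_0^\Theta Q'(X)\,ds,\qquad
I\equiv\mathbb EZ_1^2=\mathbb EU''+\tfrac12\Lambda\Theta. \tag{9}
$$

This identifies $J$ in Eq. (6) as the Fisher information rate.

For $\Theta\ge8$, divide $[0,\Theta]$ into $n=\lfloor\Theta^{2/3}\rfloor$ blocks of length $\ell\ge2$. Define

$$
\varphi(s)=\max\{0,\,1-\operatorname{dist}(s,\ell\mathbb Z)\}.
$$

Let $\psi_j$ equal $1-\varphi$ on block $j$ and zero elsewhere. Then $Z_1=Z_\varphi+\sum_j\zeta_j$ with $\zeta_j=Z_{\psi_j}$.

Condition on the values of $X$ at the block boundaries. By the Markov property, the block propagators $R_j$ and the $\zeta_j$ form independent pairs. A shift by $\psi_j$ leaves the boundary values unchanged, so Eq. (8) shows that $\zeta_j$ has conditional mean zero. We apply Eq. (7) conditionally and use $\max_j\sqrt{\epsilon_j}\le(\sum_j\epsilon_j^2)^{1/4}$. Averaging with Jensen's inequality yields

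$$
\frac GT\le\big(\mathbb EZ_\varphi^2\big)^{1/2}+\Big(\frac1e\sum_j\mathbb E\zeta_j^2\Big)^{1/2}+\frac12\Big(\sum_j\mathbb E\zeta_j^4\Big)^{1/4}.
$$

The Itô isometry gives

$$
\mathbb EZ_\varphi^2=\mathbb EU''+n(1+\Lambda/3),\qquad \mathbb E\zeta_j^2\le1+\Lambda\ell/2.
$$

The fourth-moment inequality for stochastic integrals [20] gives

$$
\mathbb E\zeta_j^4\le9\ell\int\mathbb E(\psi_j'+U''\psi_j)^4\,ds=O(\ell^2).
$$

Both $n^{1/2}$ and $(n\ell^2)^{1/4}$ are $O(\Theta^{1/3})$. Therefore, for all $t\ge8\tau_c$ and every ratio $\tau_c/T$,

$$
\boxed{\;G^*(t)\le\sqrt{Jt/e}+C_U\,T\,(t/\tau_c)^{1/3}\;} \tag{10}
$$

with a constant $C_U$ that depends only on $U$.

**Gaussian noise.** The spectral density is continuous and equals $S$ at zero frequency. Fix $0<S'<S$. Choose a real even kernel $k$ whose Fourier transform $\hat k$ is smooth and compactly supported, with $\hat k(0)=\sqrt{S'}$ and $\hat k^2$ nowhere above the spectral density. Then $\xi_y$ has the law of $k*\dot W+\xi'$, where $\xi'$ is an independent Gaussian process. We condition on $\xi'$.

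Working in a fixed unit of time, truncate $k$ to a kernel $k_L$ supported on $[-L,L]$, with $L=t^{1/4}$. The slope $\partial_bf$ is an integral over $u\in[0,t]$ of products of the propagators before and after $u$. A change $\delta\xi$ of the noise therefore changes it by at most $t\int_0^t|\delta\xi|\,du$. Truncation thus changes $G$ by at most $t^2\|k-k_L\|_2$, which tends to zero because $k$ decays faster than any power.

After truncation, the signal is equivalent to a drift $b/\kappa_L$ of $W$ on $[-L,t+L]$, where $\kappa_L=\int k_L\to\sqrt{S'}$. Its score is $[W(t+L)-W(-L)]/\kappa_L$.

Divide $[0,t]$ into $n=\lfloor\sqrt t\rfloor$ blocks of length $\ell$, and condition on the increments of $W$ within distance $L$ of the block boundaries. These increments contribute a term of variance $2L(n+1)/\kappa_L^2$ to the score. The remaining increments make the blocks independent, with $\epsilon_j\le\ell/\kappa_L^2$. Equation (7) gives, uniformly over protocols,

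$$
G\le\kappa_L^{-1}\Big[\sqrt{t/e}+\sqrt{2L(n+1)}+\tfrac12\sqrt\ell\,\Big]+o(1).
$$

The last two terms in the bracket are $O(t^{3/8})$. Letting $t\to\infty$ and then $S'\to S$ shows that $\limsup G^*(t)/\sqrt t\le(eS)^{-1/2}$.

For the reverse inequality, take Eq. (4) with $\mathbf c=0$ and constant $h=\chi(t)^{-1/2}$, which is allowed once $\chi(t)\ge1$. Then $\mathbb Ep_x=e^{-1/2}\sin(hbt)$, so

$$
G=\frac{t}{\sqrt{e\,\chi(t)}}. \tag{11}
$$

Since $\chi(t)\le t^2/T^2$, this is never below the value $Te^{-1/2}$ of Ref. [9]. Since $\chi(t)/t\to S$, it meets the upper bound. For Gaussian noise we conclude that

$$
\boxed{\;\lim_{t\to\infty}\frac{G^*(t)}{\sqrt{Jt/e}}=1.\;} \tag{12}
$$

## IV. Nonlinear response

The phase behind Eq. (11) is linear in the noise, whereas the score (9) of a non-Gaussian diffusion is not. As in classical locally optimal detection [21], we should therefore process the noise nonlinearly. The signal itself remains weak.

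**Attaining the bound for diffusive noise.** We work in the Zeno limit $\tau_c/T\to\infty$ at fixed $\Theta$. Our aim is to approximate the output $\sin(Z_1/\sqrt I)$.

Suppose first that the noise is frozen at a value $X=x$ in a compact interval $\mathcal K$. Let $A_\alpha$ generate rotations about the axis $\alpha$. Pulses give all $x$-independent rotations. Equation (4) with $h=\pm1$ gives $e^{\theta xA_y}$ for any real $\theta$, in time $|\theta|T$.

The uniform closure on $\mathcal K$ of the products of these maps is a group. By the Trotter product and commutator formulas, the generators of its one-parameter subgroups form a Lie algebra. This algebra contains $A_\alpha$ and $xA_\alpha$ for every axis, and hence every $x^rA_\alpha$. So for any polynomial $\Phi$, a finite sequence approximates $e^{\Phi(x)A_y}$ uniformly on $\mathcal K$. This is the ensemble-control argument of Li and Khaneja [22].

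Now replace the integral in Eq. (9) by a Riemann sum. The paths are continuous, so with polynomials $\Phi_j$ and $s_j=j\Theta/N$,

$$
\sum_{j=0}^N\Phi_j\big(X(s_j)\big)\longrightarrow Z_1/\sqrt I\quad\text{almost surely as }N\to\infty.
$$

Fix a large $N$ and an interval $\mathcal K$ that contains all the $X(s_j)$ with probability close to one. Start from $\mathbf e_z$ and run the sequence for $\Phi_j$ in a window adjacent to the time $s_j\tau_c$. Set $h=0$ between the windows, and read out along $\mathbf e_x$.

Each window lasts a fixed multiple of $T$, so the change of $X$ during it vanishes in the Zeno limit. The output $f$ can thus be made arbitrarily close to $\sin(Z_1/\sqrt I)$ in probability. This suffices, because $G=T|\mathbb E[fZ_1]|$, $|f|\le1$, and the law of $Z_1$ does not depend on $\tau_c/T$. Hence

$$
\liminf_{\tau_c/T\to\infty}\frac{G^*(\Theta\tau_c)}T\ge\sqrt I\;\mathbb E[\zeta\sin\zeta],\qquad\zeta=Z_1/\sqrt I. \tag{13}
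$$

By ergodicity, the quadratic variation of the stochastic integral in $Z_1$, divided by $\Theta$, tends to $\Lambda/2$. The martingale central limit theorem [23] then makes $\zeta$ standard normal as $\Theta\to\infty$. Since $\mathbb E\zeta^2=1$, the variables $\zeta\sin\zeta$ are uniformly integrable, and $\mathbb E[\zeta\sin\zeta]\to e^{-1/2}$.

The lower bound (13) therefore matches the upper bound (10). Taking $\tau_c/T\to\infty$ first and $t/\tau_c\to\infty$ second, we obtain

$$
\boxed{\;G^*(t)\simeq\sqrt{Jt/e},\qquad \eta^*\simeq e^{1/2}\sqrt{\frac{\Lambda t}{2\tau_c}},\;} \tag{14}
$$

where $\simeq$ means that the ratio tends to one.

Integration by parts and Cauchy–Schwarz give

$$
1=\mathbb E[XU']\le(\mathbb EU'')^{1/2}\le\Lambda^{1/4},
$$

with equality throughout only for $U'=X$. At given $T$ and $\tau_c$, Gaussian noise is thus the least favorable member of the family. For $U\propto X^{2\mu}$, the moments are Gamma functions and

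$$
\Lambda=[2\mu(2\mu-1)]^2\,\frac{\Gamma(3/2\mu)^2\,\Gamma(2-3/2\mu)}{\Gamma(1/2\mu)^3}.
$$

This equals about 4.1 for a quartic potential and grows as $8\mu^3/9$.

We can also compare with Gaussian noise of the same spectrum. The diffusion is reversible and has a spectral gap, because $Q\to\infty$. Hence $\mathbb E[X_0X_s]$ is an integrable mixture of decaying exponentials, and its initial slope is $-1$. Jensen's inequality gives $\mathbb E[X_0X_s]\ge e^{-s}$, so $S\ge2\tau_c/T^2$ and $JS\ge\Lambda$. By Eq. (12), the gain (14) exceeds the best gain under that Gaussian noise by at least $\sqrt\Lambda$.

**Finite spin lifetime.** Isotropic Markovian relaxation with lifetime $T_M$ multiplies every gain by $e^{-t/T_M}$. The best gain is then

$$
G_{\max}=\sup_te^{-t/T_M}G^*(t). \tag{15}
$$

For large $T_M$, Eqs. (12) and (14) give $G_{\max}\simeq e^{-1}\sqrt{JT_M/2}$, attained asymptotically at $t=T_M/2$. For diffusive noise with $T\ll\tau_c\ll T_M$, in the same order of limits as above, this is $\eta\simeq\frac12\sqrt{\Lambda T_M/\tau_c}$.

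**Hard walls.** The growth of $\Lambda$ with $\mu$ suggests that hard walls change the scaling. Let $\xi_y=x-w/2$, where $x$ is a Brownian motion with generator $D\partial_x^2$, reflected at $0$ and $w$. In the notation above, $w^2=12/T^2$ and $D=1/(T^2\tau_c)$.

Diffusion is known to produce spectral features of width $D^{1/3}$ at the edges of the line [24,25]. It is also known to spread local saturation through a sample [26]. We combine the two effects to obtain gain.

Assume $\tau_c\ge2T$ and $T_M\ge40D^{-1/3}$. In units with $D=1$ we then have $w\ge4$ and $\gamma\equiv2/T_M\le1/20$. Prepare and read out the spins along $y$, and apply the constant field

$$
\mathbf c=(w/2+\Delta)\,\mathbf e_y+\Omega\,\mathbf e_z.
$$

Put $Y=x+\Delta$. The local polarization, without the factor $e^{-u/T_M}$, obeys the Bloch–Torrey equation [27]

$$
\partial_u\mathbf m=\partial_x^2\mathbf m+(Y\mathbf e_y+\Omega\mathbf e_z)\times\mathbf m
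$$

with Neumann boundary conditions. Let $\tilde{\mathbf m}=\gamma\int_0^\infty e^{-\gamma u}\mathbf m\,du$ and $H=\gamma-\partial_x^2$. Then

$$
H\tilde m_z=-Y\tilde m_x,\qquad H\tilde m_x=Y\tilde m_z-\Omega\tilde m_y,\qquad H\tilde m_y=\gamma+\Omega\tilde m_x.
$$

Eliminating $\tilde m_x$ and $\tilde m_z$, we find

$$
F(\Delta)\equiv\gamma\int_0^\infty e^{-\gamma u}\,\mathbb Ep_y(u)\,du=\frac\gamma w\big\langle1,(H+\Omega^2K)^{-1}1\big\rangle,\qquad K=(H+YH^{-1}Y)^{-1}. \tag{16}
$$

Here $\langle g,g_1\rangle=\int_0^wgg_1\,dx$, and $\langle g,Hg\rangle$ denotes the form $\int(\gamma g^2+g'^2)\,dx$. We estimate $F$ on both sides of the edge, using $\langle g,M^{-1}g\rangle=\sup_r[2\langle g,r\rangle-\langle r,Mr\rangle]$ for positive $M$.

For $\Delta=2$, the drive lies outside the line. Writing $\langle1,r\rangle=\langle Y^{-1},Yr\rangle$ gives

$$
\begin{aligned}
\langle1,K1\rangle&\le\sup_r\big[2\langle Y^{-1},Yr\rangle-\langle Yr,H^{-1}Yr\rangle\big]\\
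&\le\langle Y^{-1},HY^{-1}\rangle\le\frac\gamma2+\frac1{24}\le\frac1{15}.
\end{aligned}
$$

A constant trial function in Eq. (16) gives $F\ge\gamma w/(\gamma w+\Omega^2\langle1,K1\rangle)$. Hence

$$
1-F(2)\le\frac{\Omega^2}{15\,\gamma w}. \tag{17}
$$

For $\Delta=-2$, the drive lies inside the line. Take $g=\frac38(1-Y^2/4)$ for $|Y|\le2$, and $g=0$ elsewhere. Then $\int g=1$, $\int g^2=3/10$ and $\int g'^2=3/16$.

On this interval $Yg$ is the derivative of $-\frac38(1-Y^2/4)^2$. That function vanishes at both ends and has squared norm $8/35$. Integrating by parts in the variational formula gives $\langle Yg,H^{-1}Yg\rangle\le8/35$, and so

$$
\langle g,K^{-1}g\rangle\le\frac{3\gamma}{10}+\frac3{16}+\frac8{35}<\frac12.
$$

By Cauchy–Schwarz, $K\ge2|g\rangle\langle g|$.

The Neumann Green function of $H$ is at most $\rho=\gamma^{-1/2}\coth q$, where $q=w\sqrt\gamma$. Thus $\langle g,H^{-1}g\rangle\le\rho$. Using $H^{-1}1=1/\gamma$ and the formula for the inverse of a rank-one perturbation, we obtain

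$$
1-F(-2)\ge\frac1{\gamma w}\,\frac{2\Omega^2}{1+2\Omega^2\rho}. \tag{18}
$$

Choose $\Omega^2=2/\rho$. Since $\gamma w\rho=q\coth q$, Eqs. (17) and (18) give

$$
F(2)-F(-2)\ge\Big(\frac45-\frac2{15}\Big)\frac{\tanh q}q=\frac23\,\frac{\tanh q}q.
$$

A change of $\Delta$ is the same as a change of $b$, so $|\partial_\Delta\mathbb Ep_y(u)|\le G_{\max}e^{\gamma u/2}$. Hence $|F'|\le2G_{\max}$ and $F(2)-F(-2)\le8G_{\max}$. Restoring units, we arrive at

$$
\boxed{\;G_{\max}\ge\frac T{12}\Big(\frac{\tau_c}T\Big)^{1/3}\frac{\tanh q}q,\qquad q=\sqrt{24\,\tau_c/T_M}.\;} \tag{19}
$$

The argument involves only these constant-field protocols, so the same bound holds for their supremum alone. We have not optimized the constant $1/12$.

At fixed $T_M/\tau_c$, the enhancement (19) diverges as $(\tau_c/T)^{1/3}$. It requires both the motion of the atoms and the non-Gaussian statistics, as two comparisons show.

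For motionless atoms, $\mathbb Ef=w^{-1}\int_0^wf(x+b)\,dx$. Every protocol then has $G\le2/w=T/\sqrt3$.

Gaussian noise with the same spectrum contains an independent Ornstein–Uhlenbeck component, corresponding to the lowest diffusion mode. This component has variance $96/(\pi^4T^2)$ and correlation time $12\tau_c/\pi^2$. Applying the Fisher bound with Eq. (9) to it gives $G\le1.01\,T(1+\pi^2t/24\tau_c)^{1/2}$. Hence $G_{\max}\le1.01\,T(1+T_M/\tau_c)^{1/2}$ for every protocol.

Both of these ceilings remain of order $T$ at fixed $T_M/\tau_c$.

**Axion searches.** In the two-cell experiment [4], $B_{\rm ac}$ is proportional to the product of pseudoscalar neutron couplings $g^n_{\rm ps}g^n_{\rm ps}$. Suppose that magnetometer noise dominates and the number of shots is fixed. The attainable limit on this product then scales as $1/G$, so it improves on that of Ref. [9] by the factor $\eta/e^{1/2}$.

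At fixed total running time the figure of merit is instead $G/\sqrt{t+t_d}$, where $t_d$ is the time needed to repolarize the cell. The full improvement carries over only when $t_d\gg t$. A numerical exclusion curve would require the measured noise process of a particular cell, and we do not give one.

## V. Conclusion

We have treated the Zeno enhancement of a spin amplifier as an optimization over all open-loop protocols. The decay time $T$ alone does not determine the answer, which depends on how quickly the noise reveals a shift of its mean. The results assume classical noise and ideal, arbitrarily fast pulses. For non-Gaussian noise, attainment of the bound is proved in the Zeno limit, without an estimate of the number of pulses. For hard walls we have proved a lower bound only, and the optimal exponent remains open.

In summary, no protocol has a gain asymptotically above $\sqrt{Jt/e}$ for the Gaussian and diffusive noises considered, and this value is attained. The enhancement $e^{1/2}$ becomes $(e\Lambda t/2\tau_c)^{1/2}$ for diffusive noise, with $\Lambda>1$ whenever the noise is not Gaussian. With hard walls, constant fields give an enhancement at least of order $(\tau_c/T)^{1/3}$.
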